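# Exact simulation of operator fractional Brownian motions in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circulant embedding samples fractional Brownian motion exactly at $N$ equally spaced times in $O(N\log N)$ operations. It is shown here that $O(N)$ operations suffice on average, and that the same is true of every operator fractional Brownian motion (OFBM). This order is optimal. For OFBMs with an invertible spectral parameter, for Lévy's fractional Brownian fields and for Matérn fields, no grid is needed: the cost is linear at well-separated or uniformly scattered locations in any fixed dimension. These fields can also be sampled exactly at adaptively chosen locations, at a polylogarithmic cost per value. The algorithms rest on an integral representation with a compactly supported kernel, and the OFBMs that admit such a representation are characterized.

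## 1. Introduction

An operator fractional Brownian motion (OFBM) is a centered Gaussian process $B_H$ in $\mathbb R^p$ which has stationary increments, is proper (no $B_H(t)$, $t\neq0$, is confined to a hyperplane) and scales as
$$\{B_H(ct)\}_{t\in\mathbb R}\stackrel{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\mathbb R},\qquad c>0,$$
for a real matrix $H$. For $p=1$, it is fractional Brownian motion (FBM). The eigenvalues of the exponent of an OFBM are assumed throughout to have real parts in $(0,1)$. Didier and Pipiras [10, Theorem 3.1] showed that every such process has the form
$$B_H(t)=\int_{\mathbb R}(e^{it\xi}-1)\,a(\xi)\,\widetilde B(d\xi),\qquad a(\xi)=\frac{\xi_+^{-D}A+\xi_-^{-D}\overline A}{i\xi},\tag{1.1}$$
where $D=H-\frac12I$, $A$ is a complex $p\times p$ matrix and $\widetilde B$ is a Hermitian Gaussian white noise.

Few functionals of these processes have known laws, so much of their use passes through simulation. We ask how many operations it takes to produce $N$ values with *exactly* the right joint law.

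For Markov processes the answer is of order $N$. For FBM on a regular grid, the benchmark since Davies and Harte [8] has been circulant embedding, at a cost of $O(N\log N)$; see [7, 11, 23]. Stein [20] extended the method to fractional Brownian surfaces. Helgason, Pipiras and Abry [14] extended it to vector series, where it requires a nonnegativity condition that can fail. Off the grid, the standard exact method is Cholesky factorization, at a cost of $O(N^3)$.

Many faster methods are approximate. They use sums of Markov processes [16], wavelets [17], hierarchical matrices [12] or sparse factorizations [19], and their cost grows with the accuracy required. Chen, Dong and Ni [4] approximate FBM paths with an almost sure error bound. Walter and Wiese [21] refine them adaptively, with a small probability of error.

We prove three results.

(i) *Regular grids* (Theorem 5.2). For every OFBM, $B_H(1),\dots,B_H(N)$ can be sampled exactly in $O(N)$ expected operations.

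(ii) *Arbitrary locations* (Theorem 5.1). Consider an OFBM with invertible $A$, a Lévy fractional Brownian field on $\mathbb R^d$, or a Matérn field of any smoothness. Its values at distinct points $x_1,\dots,x_N$ of the unit cube can be sampled exactly in an expected number of operations at most
$$C\sum_{i=1}^N\Big(1+\log^+\frac{N^{-1/d}}{h_i}\Big)^C,\tag{1.2}$$
where $h_i$ is the distance from $x_i$ to its nearest neighbor. For the first two fields, which vanish at the origin, the origin is counted among the points. The bound is $O(N)$ for well-separated points, and on average for independent uniform points.

(iii) *Adaptive locations* (Theorem 6.1). For the fields in (ii), each location may be chosen after seeing the earlier values. A new value at distance $h$ from the earlier locations costs $O(\log^C(2/h))$ operations on average, however many values precede it.

Writing the output takes $N$ operations, so the linear bounds are optimal. To our knowledge, (i) is new even for FBM with $H\ne1/2$.

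The proofs rest on one observation. In a suitable representation, the value at each point is the sum of a part shared with other points and a private Gaussian part. Given the shared parts, the values are independent normal vectors. To draw from a normal law by rejection, one need not know its mean exactly: an error of $2^{-m}$ standard deviations leaves the decision open with probability $O(2^{-m})$. Each point therefore needs a bounded number of digits on average, whatever $N$ is. The approximations leave no trace in the output, so their errors do not accumulate over the $N$ points.

Several ingredients come from earlier work. Deciding a rejection step by successive approximations is the series method of Devroye [9]. Certified bounds for infinitely many Gaussian coefficients are used in [3, 4], and ours are obtained by the device behind A* sampling [15]. Compactly supported kernels for scalar FBM go back to the micropulses of [6]. Our decomposition of Matérn fields follows Bauerschmidt [2]. Polynomials are passed down a tree as in the fast multipole method [13], and Section 6 uses conditioning by kriging [5]. Related ideas appear in perfect sampling of Markov random fields [1, 22].

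The results concern the order of complexity in the real-number model, which is also the model in which circulant embedding is exact. The constants have not been optimized, and no practical advantage over the fast Fourier transform is claimed. OFBMs with singular $A$ are covered only on regular grids.

The paper is organized as follows. Section 2 fixes notation and the model of computation. Section 3 constructs the representations, and Section 4 gives two sampling devices. Section 5 proves (i) and (ii), and Section 6 proves (iii). Two technical arguments are deferred to Appendices A and B.

## 2. Preliminaries

### 2.1. Some notation

Let $Q=[0,1)^d$. A *cell of level $j$* is a half-open dyadic cube of side $2^{-j}$. For points of $\mathbb R^d$, $|\cdot|$ is the maximum norm and $\|\cdot\|$ the Euclidean norm. For values in $\mathbb C^p$ and for matrices, $|\cdot|$ is the Euclidean or operator norm. The adjoint is denoted by $*$, and $\widehat g(\xi)=\int e^{-iu\cdot\xi}g(u)\,du$.

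The letters $C,\kappa,\varepsilon$ denote positive constants that depend only on the field being simulated and may change from line to line. We write $\mathrm{poly}(m)$ for a bound $C(1+m)^C$.

A field has *spectral density* $f$ if its increments satisfy
$$\mathbb E\,(X(x)-X(0))(X(y)-X(0))^*=\int(e^{ix\cdot\xi}-1)(e^{-iy\cdot\xi}-1)f(\xi)\,d\xi .$$
For an OFBM, $f=aa^*$. Lévy's field of index $H\in(0,1)$ is scalar, vanishes at $0$ and has $f\propto\|\xi\|^{-d-2H}$. The Matérn field is scalar and stationary, with $f\propto(\tau^2+\|\xi\|^2)^{-H-d/2}$, where $\tau>0$ and $H>0$ is arbitrary.

### 2.2. The model of computation

Each of the following counts as one operation on real numbers:

- an arithmetic operation, a comparison or an integer part;
- an evaluation of $\exp$, $\log$, $\cos$ or a square root;
- a memory access;
- a draw of a uniform variable.

An algorithm may contain finitely many real constants that depend on the law being simulated but not on $N$ or the locations. In particular, $2^{tH}$ can be evaluated in $O(1)$ operations from the Jordan form of $H$. An algorithm is *exact* if it stops almost surely and its output has the prescribed law. A function is *computable* if any of its values can be obtained within $2^{-m}$ in $\mathrm{poly}(m)$ operations.

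### 2.3. Gevrey functions

A smooth function $g$ is *Gevrey* if $|\partial^\beta g|\le C^{|\beta|+1}(\beta!)^\theta$ for some $\theta$ and all $\beta$. We use the following standard facts [18, Chapter 1]. The class is stable under products, differentiation and composition with analytic maps on compact sets. If $g$ is compactly supported or periodic, its Fourier transform or coefficients are $O(e^{-\kappa|\xi|^{1/\theta}})$. Conversely, a periodic function with such coefficients is Gevrey.

By Poisson summation, the trapezoidal rule of mesh $1/n$ computes the Fourier transform or coefficient of such a $g$ at $\xi$ with error $O(e^{-\kappa n^{1/\theta}})$, provided $n>|\xi|$. Hence, if $g$ is computable, so is its Fourier transform. Frequencies larger than a suitable $\mathrm{poly}(m)$ need no computation, since the value there is below $2^{-m}$.

Let $\eta_0(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\eta_0(t)=0$ otherwise. Put $\eta=\eta_0/(\sum_{k\in\mathbb Z}\eta_0(\cdot-k)^2)^{1/2}$. This function is even, computable and Gevrey with $\theta=2$. It is supported in $[-1,1]$, and
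$$\sum_{k\in\mathbb Z}\eta(t-k)^2=1,\qquad\eta(0)=1.\tag{2.1}$$

### 2.4. Multiscale series

Let $H$ be a real matrix whose eigenvalues have positive real parts, and put $\mathcal C_j=\{c\in\mathbb Z^d:|c|\le2^j+2\}$. Indices are triples $\lambda=(j,c,\alpha)$ with $j\ge0$, $c\in\mathcal C_j$ and $\alpha\in\{1,2,\dots\}$.

**Definition 2.1.** A *multiscale series* is a field on $Q$ of the form
$$U(x)=\sum_{j\ge0}2^{-jH}X_j(x),\qquad X_j(x)=\sum_{c,\alpha}b_{j,c,\alpha}(x)Z_{j,c,\alpha},$$
where the $Z_\lambda$ are independent standard normal variables and the smooth functions $b_\lambda:Q\to\mathbb R^p$ satisfy the following conditions.

- (S1) For some $\gamma\in(0,1]$ and all $\beta$,
$$|\partial^\beta b_\lambda(x)|\le C_\beta2^{j|\beta|}\exp\big(-\kappa(\alpha+|2^jx-c|)^\gamma\big).$$
- (S2) The value $b_\lambda(x)$ can be obtained within $2^{-m}$ in $\mathrm{poly}(m+\alpha+|2^jx-c|)$ operations.

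The series is *local* if two further conditions hold.

- (S3) $b_\lambda(x)=0$ whenever $|2^jx-c|>2$.
- (S4) $\sum_{c,\alpha}b_{j,c,\alpha}(x)b_{j,c,\alpha}(x)^*\ge\kappa I$ for all $x\in Q$ and $j\ge1$.

By (S1) and finite differences, (S2) extends to $2^{-j|\beta|}\partial^\beta b_\lambda$ for each fixed $\beta$.

We say that $\lambda$ *touches* $x$ if $|2^jx-c|\le2$. Two points are *$j$-separated* if $|\lfloor2^jx\rfloor-\lfloor2^jy\rfloor|\ge6$. In that case $|x-y|>5\cdot2^{-j}$, no index of level $j$ touches both, and they remain separated at all finer levels. They are $j$-separated as soon as $|x-y|\ge7\cdot2^{-j}$.

## 3. Local representations of OFBMs

### 3.1. Integral representations

Let $W$ be a $p'$-dimensional white noise on $\mathbb R^d\times\mathbb R$, and let $\psi_s$, $s\in\mathbb R$, be real $p\times p'$ matrix functions on $\mathbb R^d$. Consider a field with increments
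$$X(x)-X(y)=\iint2^{sd/2}2^{-sH}\big(\psi_s(2^s(x-u))-\psi_s(2^s(y-u))\big)W(du,ds).\tag{3.1}$$
By Plancherel's identity, its spectral density is
$$f(\xi)=\frac1{(2\pi)^d}\int_{\mathbb R}2^{-sd}\,2^{-sH}\widehat\psi_s(2^{-s}\xi)\widehat\psi_s(2^{-s}\xi)^*\,2^{-sH^*}ds.\tag{3.2}$$

**Theorem 3.1.** *The OFBM (1.1) admits the representation (3.1), with $\psi_s=\psi$ square integrable, compactly supported and independent of $s$, if and only if $A$ is invertible. In that case, $\psi$ can be taken computable, Gevrey and supported in $[-\frac12,\frac12]$.*

**Proof.** For $\xi>0$, we have $a(\xi)a(\xi)^*=\xi^{-1}\xi^{-H}AA^*\xi^{-H^*}$. The substitution $r=2^{-s}\xi$ in (3.2) gives the same expression with $AA^*$ replaced by
$$\Sigma(\psi)=\frac1{2\pi\log2}\int_0^\infty r^H\widehat\psi(r)\widehat\psi(r)^*r^{H^*}dr.$$
Negative frequencies follow by conjugation. The representation thus holds if and only if $\Sigma(\psi)=AA^*$.

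*Sufficiency.* The matrices $\Sigma(\psi)$, with $\psi$ computable, Gevrey and supported in $[-\frac12,\frac12]$, form a convex cone, since placing kernels side by side adds them. Let $\chi(u)=\eta(2u)$. For $v\in\mathbb C^p$ and $\omega>0$, take the single column
$$\psi(u)=\chi(u)\operatorname{Re}(\omega^{-H}v\,e^{i\omega u}).$$
Then
$$r^H\widehat\psi(r)=\tfrac12(r/\omega)^H\big(v\,\widehat\chi(r-\omega)+\bar v\,\widehat\chi(r+\omega)\big).$$
The matrix $(r/\omega)^H$ is bounded for $0<r\le2\omega$ and grows at most polynomially beyond, while $\widehat\chi$ decreases rapidly. As $\omega\to\infty$, $\Sigma(\psi)$ therefore tends to a fixed positive multiple of $vv^*$.

The closure of the cone thus contains all positive semidefinite Hermitian matrices. A convex set in finite dimensions contains the interior of its closure. Hence the cone contains $AA^*$ when $A$ is invertible.

*Necessity.* Suppose that $\Sigma(\psi)=AA^*$ and $v^*A=0$ with $v\ne0$. Since $\widehat\psi$ is entire, $v^*e^{zH}\widehat\psi(e^z)=0$ for real $z$, and then for all complex $z$. Replacing $z$ by $z+2\pi ik$ gives
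$$v^*e^{2\pi ikH}e^{zH}\widehat\psi(e^z)=0,\qquad k\in\mathbb Z.$$
The map $h\mapsto e^{2\pi ih}$ is injective, with nonvanishing derivative, on the strip $0<\operatorname{Re}h<1$. So every entire function of $H$ is a polynomial in $e^{2\pi iH}$. It follows that $v^*2^{-sH}\psi=0$ for all $s$, and hence $v^*B_H=0$. As $B_H$ is real, both $\operatorname{Re}v$ and $\operatorname{Im}v$ annihilate it. This contradicts properness. ∎

For Lévy's field, take $\psi_s(u)$ to be a constant multiple of $\eta_0(2\|u\|)$. Then (3.2) is radial and homogeneous of degree $-d-2H$, as required.

For the Matérn field, let $\phi=\widehat\chi$, with $\chi=\eta(2\,\cdot)$ on $\mathbb R$, and take, up to a constant factor,
$$\widehat\psi_s(\xi)=\phi\Big(\sqrt{\|\xi\|^2+\tau^24^{-s}}\Big).\tag{3.3}$$
The substitution $r=2^{-s}(\tau^2+\|\xi\|^2)^{1/2}$ turns (3.2) into the Matérn density. Appendix A shows that these kernels are computable and supported in $\|u\|\le\frac12$, and that
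$$|\partial_u^\beta\partial_s^k\psi_s(u)|\le C^{|\beta|+k+1}(\beta!\,k!)^5\exp\big(-\kappa(\tau^24^{-s})^{1/4}\big).\tag{3.4}$$

### 3.2. Series representations

**Theorem 3.2.** *On $Q$, an OFBM with invertible $A$ and Lévy's field each have the law of $U-U(0)$ for some local series $U$. The Matérn field has the law of a local series.*

**Proof.** The proof has three steps.

*Step (i): separating the scales.* For $j\in\mathbb Z$, let
$$g_j(u,t)=\eta(t)\,2^{td/2}\,2^{-tH}\psi_{j+t}(2^tu),\qquad G_j(y)=\iint g_j(y-u,t)\,W_j(du,dt),$$
where the $W_j$ are independent white noises. Each $g_j$ is supported in $[-1,1]^{d+1}$, and these functions are computable and Gevrey uniformly in $j$. The stationary field $2^{-jH}G_j(2^jx)$ has the density (3.2) with the additional weight $\eta(s-j)^2$. By (2.1), these densities sum to $f$.

*Step (ii): expanding one scale.* Let $\eta_d(u)=\prod_i\eta(u_i)$. Let $(e_\alpha)$ be the real trigonometric orthonormal basis of $L^2([-1,1]^{d+1};\mathbb R^{p'})$, ordered by increasing frequency. Put
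$$b^j_\alpha(y)=\iint g_j(y-u,t)\,\eta_d(u)\,e_\alpha(u,t)\,du\,dt .$$
Parseval's identity gives
$$\sum_\alpha b^j_\alpha(y-c)\,b^j_\alpha(y'-c)^*=\iint g_j(y-u,t)\,g_j(y'-u,t)^*\,\eta_d(u-c)^2\,du\,dt.$$
Summing over $c\in\mathbb Z^d$, we see that $G_j$ has the law of $\sum_{c,\alpha}b^j_\alpha(\cdot-c)Z_{j,c,\alpha}$.

The function $b^j_\alpha$ vanishes for $|y|>2$. Its values and derivatives are Fourier coefficients of compactly supported Gevrey functions, at a frequency of order $\alpha^{1/(d+1)}$. By Section 2.3, the functions $b_{j,c,\alpha}(x)=b^j_\alpha(2^jx-c)$, $j\ge1$, satisfy (S1)–(S3).

The sum in (S4) equals $\iint g_jg_j^*$. For an OFBM, this matrix does not depend on $j$. If it annihilated some $v\ne0$, then $v^*2^{-tH}\psi=0$ for $|t|<1$, and hence for all $t$ by analyticity. This contradicts $\Sigma(\psi)=AA^*>0$. For Lévy's field, the sum is a positive constant. For the Matérn field, it is a positive continuous function of $\tau^24^{-j}\in[0,\tau^2]$.

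*Step (iii): the coarse scales.* For the first two fields, set
$$X_0(x)=\sum_{j\le0}2^{-jH}\big(G_j(2^jx)-G_j(0)\big).$$
For the Matérn field, omit the term $G_j(0)$. Only $|c|\le3$ contributes on $Q$.

The function multiplying $Z_{j,c,\alpha}$, and each of its derivatives, is $O(2^{-\varepsilon|j|}e^{-\kappa\alpha^\gamma})$. In the first two cases, this follows from the mean value theorem and the bound $|2^{j(I-H)}|\le C2^{-\varepsilon|j|}$. In the third, it follows from (3.4).

Enumerate the triples $(j,c,\alpha)$, $j\le0$, by increasing $|j|+\alpha$, and assign them all to level $0$ and position $c=0$. Conditions (S1)–(S3) then hold at level $0$, with $\gamma/2$ in place of $\gamma$. ∎

## 4. Exact sampling from approximations

The first device bounds infinitely many normal variables before any of them is generated.

**Proposition 4.1.** *Let $(\pi_\lambda)$ be positive probabilities on a countable set. Suppose that a draw from $\pi$ and the evaluation of any $\pi_\lambda$ take $O(1)$ operations. There are independent standard normal variables $Z_\lambda$ and a variable $M\ge1$ such that*
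$$|Z_\lambda|\le M+\sqrt{2\log(1/\pi_\lambda)}\quad\text{for all }\lambda,\qquad\mathbb P(M>t)\le Ce^{-\kappa t^2}.$$
*The variable $M$ is generated in $O(1)$ operations. Afterwards, the $Z_\lambda$ can be generated in any order, in $O(1)$ operations each.*

**Proof.** Let $T$ and the $E'_\lambda$ be standard exponential variables, and let $\lambda_*$ have law $\pi$, all independent. Put
$$E_\lambda=\pi_\lambda T+1_{\{\lambda\ne\lambda_*\}}E'_\lambda.$$
The $E_\lambda$ are independent standard exponentials. Indeed, for such a family, the minimum of $E_\lambda/\pi_\lambda$ is standard exponential and its location is independent with law $\pi$. The overshoots have the stated form by lack of memory.

With independent uniform variables $\Theta_\lambda$, the Box–Muller formula
$$Z_\lambda=\big(-2\log(1-e^{-E_\lambda})\big)^{1/2}\cos(2\pi\Theta_\lambda)$$
gives independent standard normals. Since $1-e^{-x}\ge x/(1+x)$ and $E_\lambda\ge\pi_\lambda T$,
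$$Z_\lambda^2\le2\log(1/\pi_\lambda)+2\log(1+1/T).$$
Take $M=1+(2\log(1+1/T))^{1/2}$. ∎

We call $M$ an *envelope*. In the analysis, all the $Z_\lambda$ are regarded as drawn in advance. The algorithms generate each one on first use and store it.

**Proposition 4.2.** *Fix $0<v_-\le v_+$. Let $\mu\in\mathbb R^p$ and $v_-I\le V\le v_+I$. Suppose that, for some $L\ge1$ and every $m\ge0$, one can obtain $\mu_m$ and $V_m$ with*
$$|\mu_m-\mu|+|V_m-V|\le2^{-m}$$
*in $\mathrm{poly}(L+m)$ operations. Then $\mathcal N(\mu,V)$ can be sampled exactly in $\mathrm{poly}(L)$ expected operations.*

**Proof.** Propose $Y=\mu_0+\sqrt{2v_+}\,\zeta$, where $\zeta\sim\mathcal N(0,I)$. Accept it if an independent standard exponential variable $E$ exceeds
$$w=\tfrac12(Y-\mu)^*V^{-1}(Y-\mu)-\frac{|Y-\mu_0|^2}{4v_+}+\frac1{2v_+}.$$
Since $|Y-\mu_0|^2\le2|Y-\mu|^2+2$, we have $w\ge0$. An accepted proposal therefore has law $\mathcal N(\mu,V)$. The acceptance probability is
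$$e^{-1/(2v_+)}(\det V)^{1/2}(2v_+)^{-p/2},$$
which is bounded below.

For $2^{-m}\le v_-/2$, let $w_m$ be computed from $\mu_m$ and $V_m$. Then
$$|w_m-w|\le\delta_m:=C2^{-m}(1+|\zeta|^2).$$
Increase $m$ until $|E-w_m|>\delta_m$. At that point, $E-w_m$ has the same sign as $E-w$, so the decision is correct.

The density of $E$ is at most $1$. Hence the decision is still open after stage $m$ with probability at most $4\,\mathbb E\delta_m\le C2^{-m}$. One trial thus costs $\sum_m2^{-m}\mathrm{poly}(L+m)=\mathrm{poly}(L)$ on average. Wald's identity completes the proof. ∎

## 5. Simulation in linear time

### 5.1. Evaluating the shared part

The sum below has $J+1$ terms, and $J$ will be of order $\log N$. The next result evaluates it at a cost that does not grow with $J$.

**Proposition 5.1.** *For a multiscale series and $J\ge0$, let*
$$S(x)=\sum_{k=0}^J2^{kH}X_{J-k}(x).$$
*After $O(2^{Jd})$ preliminary operations, $S(x)$ can be obtained within $2^{-m}$, for any $x\in Q$ and $m\ge0$, in $\mathrm{poly}(m+L(x))$ operations. Here $L(x)\ge1$ is random, and each of its moments is bounded uniformly in $x$ and $J$.*

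**Proof.** *Step (i): envelopes.* For each $j\le J$ and $c\in\mathcal C_j$, apply Proposition 4.1 independently to $(Z_{j,c,\alpha})_\alpha$, with $\pi_\alpha=2^{-\alpha}$. This gives envelopes $M_{j,c}$ such that $|Z_{j,c,\alpha}|\le3M_{j,c}\sqrt\alpha$. With $|\cdot|_1$ denoting the $\ell^1$ norm, define
$$M_j(x)=\max_{c\in\mathcal C_j}\big(M_{j,c}-|c-\lfloor2^jx\rfloor|_1\big),\qquad\overline M(x)=\sum_{k=0}^J2^{-k}M_{J-k}(x).$$

The function $M_j\ge1$ is constant on cells of level $j$. It is tabulated in $O(2^{jd})$ operations by a forward and a backward sweep in each coordinate direction. Then $\overline M$ is tabulated by passing down the levels. A union bound shows that $M_j(x)$ has uniformly bounded moments, and so does $\overline M(x)$ by Minkowski's inequality.

We have
$$|Z_{j,c,\alpha}|\le CM_j(x)\sqrt\alpha\,(1+|2^jx-c|).$$
Together with (S1) and (S2), this has two consequences for each fixed $\beta$:

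(a) $|\partial^\beta X_j(x)|\le C_\beta2^{j|\beta|}M_j(x)$;

(b) $2^{-j|\beta|}\partial^\beta X_j(x)$ can be obtained within $2^{-m}M_j(x)$ in $\mathrm{poly}(m)$ operations.

For (b), keep the terms with $\alpha+|2^jx-c|\le\mathrm{poly}(m)$, and evaluate each to sufficient accuracy. The coefficients are held in an array indexed by $(j,c)$, with a list in $\alpha$ at each entry.

*Step (ii): tables.* Fix an integer $q\ge2|H|+4$, and note that $|2^{kH}|\le2^{|H|k}$. For $0\le k\le J$, consider the cells of level $J-\lceil k/2\rceil$. Their side is $2^{-\lfloor k/2\rfloor}$ times the scale $2^{-(J-k)}$ of $X_{J-k}$.

On each such cell, let $P_k$ be the Taylor polynomial of degree $q-1$ of $2^{kH}X_{J-k}$ at the lower corner. Its coefficients are obtained from (b) with $m=\lceil(|H|+2)k\rceil$. By (a) and Taylor's formula,
$$|2^{kH}X_{J-k}(x)-P_k(x)|\le C\big(2^{|H|k-q\lfloor k/2\rfloor}+2^{-2k}\big)M_{J-k}(x)\le C2^{-2k}M_{J-k}(x).$$
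The total cost is
$$\sum_{k=0}^J2^{d(J-\lceil k/2\rceil)}\,\mathrm{poly}(k)=O(2^{Jd}).$$

Next, form $T_k=P_k+T_{k+1}$ for $k=J,\dots,0$, with $T_k=0$ for $k>J$. Each $T_k$ is a polynomial of degree less than $q$ on the cells of level $J-\lceil k/2\rceil$. This step is exact and takes $O(1)$ operations per cell, hence $O(2^{Jd})$ in all. Summing the errors gives
$$\Big|\sum_{k\le l\le J}2^{lH}X_{J-l}(x)-T_k(x)\Big|\le C_12^{-k}\,\overline M(x)\tag{5.1}$$
for a constant $C_1\ge1$.

*Step (iii): evaluation.* Given $x$ and $m$, let $k=m+1+\lceil\log_2(C_1\overline M(x))\rceil$. By (5.1), $T_k(x)$ accounts for all terms with $l\ge k$, within $2^{-m-1}$. At most $k$ terms remain. Obtain each of them within $2^{-m-1}/k$ from (b). Since $M_{J-l}(x)\le2^l\overline M(x)$, this takes $\mathrm{poly}(k)$ operations. The claim follows with $L(x)=1+\log\overline M(x)$. ∎

### 5.2. Arbitrary locations

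**Theorem 5.1.** *Let $U$ be a local series, let $x_1,\dots,x_N\in Q$ be distinct, with $N\ge2$, and put $h_i=\min_{k\ne i}|x_i-x_k|$. Then $(U(x_1),\dots,U(x_N))$ can be sampled exactly in an expected number of operations bounded by (1.2).*

*In particular, this holds for the three classes of fields in Theorem 3.2, the origin being included among the points for the first two.*

**Proof.** Let $J=\lceil d^{-1}\log_2N\rceil$, so that $2^{Jd}=O(N)$. Let $J_i$ be the least $j>J$ at which $x_i$ is $j$-separated from all the other points. Then
$$1\le r_i:=J_i-J\le C+\log_2^+(N^{-1/d}/h_i).$$

*Step (i): finding the $J_i$.* Store data of level $j>J$ in $2^d$-ary trees rooted at the entries of level $J$, creating nodes as needed. One access costs $O(j-J)$.

At each level $j>J$, enter the remaining points in their cells, and let each point inspect the $11^d$ cells around it. Remove those that are separated from all others. A removed point remains separated at finer levels, so it can be ignored afterwards. The total cost is $O(\sum_ir_i^2)$.

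*Step (ii): the private parts.* Write $2^{J_iH}U(x_i)=\mu_i+\zeta_i$, where
$$\mu_i=2^{r_iH}S(x_i)+\sum_{J<j<J_i}2^{(J_i-j)H}X_j(x_i),\qquad\zeta_i=\sum_{j\ge J_i}2^{(J_i-j)H}X_j(x_i).$$
A coefficient occurring in $\zeta_i$ does not occur in $\mu_i$, and it touches no other point $x_k$. Hence the $\zeta_i$ are independent of each other and of $(\mu_1,\dots,\mu_N)$.

The covariance matrix $V_i$ of $\zeta_i$ satisfies $\kappa I\le V_i\le CI$. This follows from (S4), (S1) and the bound $|2^{-lH}|\le C2^{-\varepsilon l}$ for $l\ge0$. Truncating its series gives $V_i$ within $2^{-m}$ in $\mathrm{poly}(m)$ operations.

It is therefore enough to draw conditionally independent vectors $Y_i\sim\mathcal N(\mu_i,V_i)$ and to output $2^{-J_iH}Y_i$.

*Step (iii): the cost.* Carry out the preliminary computation of Proposition 5.1. The second term of $\mu_i$ involves $O(r_i)$ pairs $(j,c)$, by (S3). Give each pair an envelope when it is first visited, and let $M_i'$ be the sum of the envelopes relevant to $x_i$.

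Proposition 5.1 and truncation in $\alpha$ give $\mu_i$ within $2^{-m}$ in $\mathrm{poly}(m+L_i)$ operations, where
$$L_i=r_i+L(x_i)+\log(1+M_i').$$
Apply Proposition 4.2 conditionally on all coefficients and envelopes, with fresh randomness for each $i$. The expected cost of $Y_i$ is $\mathbb E\,\mathrm{poly}(L_i)=\mathrm{poly}(r_i)$. Summing over $i$ gives (1.2). ∎

**Example 5.1.** If $h_i\ge\kappa N^{-1/d}$ for all $i$, the cost is $O(N)$. Suppose instead that the points are independent with a bounded density. Then $\mathbb P(h_i<tN^{-1/d})\le Ct^d$, so the expectation of (1.2) is again $O(N)$. If only $h_i\ge N^{-C}$ is known, the cost is $O(N\log^CN)$.

**Remark 5.1.** For Matérn fields, the bound is uniform over $1\le\tau\le N^{1/d}$. The constants in (3.4) do not depend on $\tau$, and (S4) is used only at levels $j>J$, where $\tau^24^{-j}\le1$. So the theorem also covers a fixed correlation length on a growing domain.

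### 5.3. Regular grids

By Theorem 3.1, a compactly supported kernel is not available when $A$ is singular. On a grid, aliasing supplies the private parts.

**Theorem 5.2.** *For every OFBM, $(B_H(1),\dots,B_H(N))$ can be sampled exactly in $O(N)$ expected operations.*

**Proof.** Choose $J\ge1$ with $N<2^J\le2N$. By self-similarity, it suffices to sample $2^{JH}B_H(k2^{-J})$ for $0\le k<2^J$.

*Step (i): band-limited scales.* Let $\rho(\xi)=\eta(\log_2|\xi|)$, which is supported in $\frac12\le|\xi|\le2$, and put
$$\varphi(y)=\frac1{\sqrt{2\pi}}\int e^{iy\xi}\rho(\xi)a(\xi)\,d\xi,\qquad G_j(y)=\sum_{c\in\mathbb Z}\varphi(y-c)Z_{j,c}.$$
Here the $Z_{j,c}$ are independent standard normal vectors in $\mathbb R^p$. The matrix function $\varphi$ is real and computable, and each of its derivatives is $O(e^{-\kappa|y|^{1/2}})$.

By Parseval's identity on $(-\pi,\pi)$, $G_j$ is stationary with covariance
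$$K(y)=\int e^{iy\xi}\rho(\xi)^2f(\xi)\,d\xi,\qquad f=aa^*.$$
Thus $2^{-jH}G_j(2^jx)$ has density $\rho(2^{-j}\xi)^2f(\xi)$. By (2.1), $B_H$ has the law of $U-U(0)$, where
$$U(x)=X_0(x)+\sum_{j\ge1}2^{-jH}G_j(2^jx),\qquad X_0(x)=\sum_{j\le0}2^{-jH}\big(G_j(2^jx)-G_j(0)\big).$$

*Step (ii): extracting white noise.* The scales $j\ge J$ contribute to $2^{JH}U(k2^{-J})$ a stationary sequence in $k$. Its covariance does not depend on $J$ and equals
$$\Gamma(k)=\sum_{l\ge0}2^{-lH}K(2^lk)\,2^{-lH^*}.$$
This sequence is computable and is $O(e^{-\kappa|k|^{1/2}})$. Therefore
$$F(\theta)=\sum_k\Gamma(k)e^{-ik\theta}=2\pi\sum_{n\in\mathbb Z}(\omega f)(\theta+2\pi n),\qquad\omega=\sum_{l\ge0}\rho(2^{-l}\,\cdot)^2,\tag{5.2}$$
is computable and Gevrey. Appendix B shows that $F\ge2\sigma^2I$ for some $\sigma>0$.

The square root $(F-\sigma^2I)^{1/2}$ is then Gevrey, and it is computable by the binomial series. Its Fourier coefficients $g_k$ are real, computable and $O(e^{-\kappa|k|^{1/2}})$. The stationary sequence thus has the law of
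$$\sum_cg_{k-c}Z_c+\sigma Z'_k,$$
where all the $Z_c$ and $Z'_k$ are independent standard normal vectors.

*Step (iii): sampling.* Put $g(y)=\sum_kg_k\eta(y-k)$, so that $g(k)=g_k$. Define
$$X_j(x)=G_j(2^jx)\quad(1\le j<J),\qquad X_J(x)=\sum_cg(2^Jx-c)Z_c.$$
Then, jointly in $k$,
$$2^{JH}U(k2^{-J})\stackrel{\mathcal L}{=}S(k2^{-J})+\sigma Z'_k,$$
with $S$ as in Proposition 5.1.

It remains to put $X_0,\dots,X_J$ in the form of Definition 2.1. For $j\ge1$, use $\alpha$ to number the $p$ coordinates of each coefficient. Attach the positions $c\notin\mathcal C_j$ to the nearest endpoint of $\mathcal C_j$, numbering them by their distance from it. For $X_0$, the coefficient functions and their derivatives are $O(2^{-\varepsilon|j|}e^{-\kappa|c|^{1/2}})$, and we enumerate them by increasing $|j|+|c|$. Conditions (S1) and (S2) then hold with constants independent of $J$.

By Propositions 5.1 and 4.2, conditionally independent vectors $Y_k\sim\mathcal N(S(k2^{-J}),\sigma^2I)$, $0\le k<2^J$, can be drawn in $O(2^J)$ expected operations. Output $Y_k-Y_0$ for $1\le k\le N$. ∎

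## 6. Adaptive simulation

A Brownian path can be refined at any point by sampling a bridge between its two neighbors. The next theorem gives a substitute that needs no Markov property.

**Theorem 6.1.** *Let $U$ be a local series. There is an algorithm that receives distinct points $x_1,x_2,\dots\in Q$, each a measurable function of the earlier answers, and returns answers $y_1,y_2,\dots$ with the following properties.*

(i) *For every $n$, the sequence $(x_i,y_i)_{i\le n}$ has the law it would have if the answers were the values $U(x_i)$.*

(ii) *The $i$th answer takes at most $C\,\mathbb E\log^C(2/h_i)$ expected operations, where $h_i=\min_{k<i}|x_i-x_k|$ and $h_1=1$.*

For OFBMs and Lévy's field, one first asks for the value at the origin and subtracts it from the later answers.

**Proof.** Write $U(x;Z)$ for the series with coefficient array $Z$. Let $Z^0$ be the array given by Proposition 4.1 with $\pi_\lambda=2^{-j-1-\alpha}/\#\mathcal C_j$, and let $M$ be its envelope. Then
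$$|Z^0_\lambda|\le CM(1+j+\alpha)^{1/2}.$$
Consequently, $\sup_Q|U(\cdot\,;Z^0)|\le CM$. Truncation in $j$ and $\alpha$ gives $U(x;Z^0)$ within $2^{-m}M$ in $\mathrm{poly}(m)$ operations, the coefficients being stored in a tree.

*Step (i): the algorithm.* Let $l_i$ be the least $j\ge1$ at which $x_i$ is $j$-separated from all earlier points. Then $l_i\le C+\log_2(1/h_i)$.

Let $P_i$ be the set of indices of level $l_i$ that touch $x_i$ and have $\alpha\le\alpha_0$. Let $B_i(x)$ be the matrix with columns $b_\lambda(x)$, $\lambda\in P_i$, and put
$$B_i=B_i(x_i),\qquad V_i=B_iB_i^*.$$
By (S1) and (S4), a fixed choice of $\alpha_0$ ensures that $\kappa I\le V_i\le CI$. No index in $P_i$ touches an earlier point. In particular, the sets $P_i$ are disjoint.

Given $Z^{i-1}$, put
$$s_i=2^{l_iH}U(x_i;Z^{i-1}),\qquad\mu_i=s_i-B_iZ^{i-1}_{P_i}.$$
Draw $Y_i\sim\mathcal N(\mu_i,V_i)$ by Proposition 4.2, and answer $y_i=2^{-l_iH}Y_i$. Define $Z^i$ by leaving the coordinates outside $P_i$ unchanged and setting
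$$Z^i_{P_i}=Z^{i-1}_{P_i}+B_i^*V_i^{-1}(Y_i-s_i).\tag{6.1}$$
This update is only a definition. The algorithm stores $x_i$, $l_i$ and $Y_i$, and approximates the updated coefficients when it needs them.

*Step (ii): exactness.* By (6.1), $U(x_i;Z^i)=y_i$, and the values at earlier points are unchanged. The first $i$ queries and answers are therefore those produced by the field $U(\cdot\,;Z^i)$. It suffices to show by induction that $Z^i$ has independent standard normal coordinates.

Fix a finite set $P$. Suppose that an array leads to $P_i=P$. Changing its coordinates in $P$ changes none of the first $i-1$ answers, and hence none of the first $i$ queries. So the event $\{P_i=P\}$, and $x_1,\dots,x_i$ on this event, depend only on the coordinates of $Z^{i-1}$ outside $P$.

Condition on those coordinates and on this event. Then $Z_P^{i-1}$ is standard normal, and $Y_i-\mu_i\sim\mathcal N(0,V_i)$ is independent of it. Formula (6.1) reads
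$$Z_P^i=(I-B_i^*V_i^{-1}B_i)Z_P^{i-1}+B_i^*V_i^{-1}(Y_i-\mu_i).$$
Since $B_i^*V_i^{-1}B_i$ is an orthogonal projection, $Z_P^i$ is again standard normal. This proves (i).

*Step (iii): the cost.* We have $Z^{i-1}_{P_i}=Z^0_{P_i}$, so the only difficulty is to approximate $s_i$. By (6.1),
$$s_k=2^{l_kH}U(x_k;Z^0)+\sum_{n<k}2^{(l_k-l_n)H}B_n(x_k)B_n^*V_n^{-1}(Y_n-s_n).\tag{6.2}$$
The $n$th term vanishes unless $|x_k-x_n|\le4\cdot2^{-l_n}$. Since $|x_k-x_n|>5\cdot2^{-l_k}$, a nonzero term has $l_n<l_k$.

By the triangle inequality, the equations (6.2) thus form a closed system on
$$\mathcal A_i=\{i\}\cup\{k<i:\ l_k<l_i,\ |x_k-x_i|\le8\cdot2^{-l_k}\}.$$
Points with the same value $l_k=l$ are more than $5\cdot2^{-l}$ apart. Hence $\mathcal A_i$ has $O(1)$ elements of each level, and $O(l_i)$ in all.

Keep the queries in a $2^d$-ary tree that is subdivided until each leaf holds at most one point. Also record each $k$ under the cell of level $l_k$ containing $x_k$. Finding $l_i$ and $\mathcal A_i$, and inserting $x_i$, then takes $\mathrm{poly}(l_i)$ operations.

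The system on $\mathcal A_i$ is triangular with unit diagonal. It has size $O(l_i)$ and entries bounded by $2^{O(l_i)}$, so its inverse has norm at most $2^{O(l_i^2)}$. Its right-hand side is bounded by $2^{O(l_i)}R_i$, where
$$R_i=M+\max_{k<i}|y_k|,$$
with the maximum taken to be $0$ when $i=1$.

To obtain $s_i$ within $2^{-m}$, it is therefore enough to obtain the entries and the right-hand side within $2^{-m-Cl_i^2}/R_i$, and to solve the system. Proposition 4.2 applies with $L=l_i+\log R_i$.

Finally, $R_i\le M+\sup_Q|U(\cdot\,;Z^{i-1})|$. By Step (ii), $Z^{i-1}$ has the same law as $Z^0$, so the moments of $R_i$ are bounded uniformly in $i$. This proves (ii). ∎

## Appendix A: The Matérn kernels

Write $z=\tau^24^{-s}$. By (3.3),
$$\widehat\psi_s(\xi)=\int\chi(t)\cos\big(t\sqrt{\|\xi\|^2+z}\big)\,dt.$$
The cosine is the multiplier of the Klein–Gordon propagator, whose kernel is supported in $\|u\|\le|t|$. Hence $\psi_s$ is supported in $\|u\|\le\frac12$.

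For $|y|\le1$, the functions $\chi(t)e^{yt}$ are uniformly Gevrey with $\theta=2$. Thus $|\phi(r+iy)|\le Ce^{-\kappa|r|^{1/2}}$ for real $r$. Since $\phi$ is even, $w\mapsto\phi(\sqrt w)$ is entire. If $w$ is within distance $1$ of some $w_0\ge0$, then $|\operatorname{Im}\sqrt w|\le1$, and so
$$|\phi(\sqrt w)|\le Ce^{-\kappa w_0^{1/4}}.$$

A complex change of $s$ of size $\varepsilon/(1+z)$ moves $z$ by at most $1$. Cauchy's estimate therefore gives
$$|\partial_s^k\widehat\psi_s(\xi)|\le C^{k+1}k!\,(1+z)^k\exp\big(-\kappa\|\xi\|^{1/2}-\kappa z^{1/4}\big).$$
We also have
$$(1+z)^ke^{-\kappa z^{1/4}/2}\le C^{k+1}(k!)^4,\qquad\int\|\xi\|^{|\beta|}e^{-\kappa\|\xi\|^{1/2}}d\xi\le C^{|\beta|+1}(\beta!)^2.$$
Fourier inversion now yields (3.4).

On $[-1,1]^d$, the kernel equals its Fourier series,
$$\psi_s(u)=2^{-d}\sum_{k\in\mathbb Z^d}\widehat\psi_s(\pi k)\,e^{i\pi k\cdot u}.$$
An accuracy of $2^{-m}$ requires $\mathrm{poly}(m)$ terms, and $\phi$ is computable by Section 2.3. So $\psi_s$ is computable, uniformly in $s$ and $\tau$.

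## Appendix B: Positivity of the aliased spectral density

We show that the continuous periodic function $F$ in (5.2) is positive definite at every point. The uniform bound then follows by compactness.

Suppose that $v^*F(\theta)v=0$. Since $\omega(\xi)=1$ for $|\xi|\ge1$, the function $t\mapsto v^*e^{-tD}A$ vanishes at $t=\log(2\pi n+\theta)$ for all large $n$. Likewise, $t\mapsto v^*e^{-tD}\overline A$ vanishes at $t=\log(2\pi n-\theta)$ for all large $n$.

Let $y$ be the real or imaginary part of an entry of either function. By the Cayley–Hamilton theorem, $y$ solves a real linear differential equation of order $p$ with constant coefficients. The gaps between the zeros above tend to $0$, so $y$ has $p$ zeros in some interval of arbitrarily small length $\delta$.

By Rolle's theorem, each of $y,y',\dots,y^{(p-1)}$ vanishes somewhere in that interval. Taking suprema over the interval, and using the differential equation for $y^{(p)}$, we get
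$$\max_{k<p}\sup|y^{(k)}|\le C\delta\max_{k<p}\sup|y^{(k)}|.$$
For small $\delta$, this forces $y\equiv0$.

Hence $v^*a(\xi)=0$ for all $\xi\ne0$, and $v^*B_H(1)=0$ almost surely. Since $B_H$ is real and proper, $v=0$.
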